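\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Optimal Period Estimates for Lipschitz Equations\\ in Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The period $T$ of a nonconstant solution of an autonomous equation with Lipschitz constant $L$ satisfies $TL\geq 2\pi$ in Hilbert spaces and $TL\geq 6$ in Banach spaces. We prove that the value $6$ is never attained in finite dimension, and that the best constant valid for all $n$-dimensional spaces exceeds $6$ by a quantity of exact order $n^{-3}$. The bound $2\pi$ holds for every norm in the plane, where we find the optimal constant of each norm, and it fails in dimension three. A Banach space is superreflexive if and only if its optimal constant is larger than $6$ in every equivalent norm. As an application we treat systems with the maximum norm.
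\end{abstract}

\section{Introduction}
Yorke \cite{Yorke} discovered that a Lipschitz vector field has no short periodic orbits: if $f$ has Lipschitz constant $L$ in the Euclidean norm, then every nonconstant $T$-periodic solution of
\begin{equation}\label{ode}
\dot u=f(u)
\end{equation}
satisfies $TL\geq 2\pi$. Lasota and Yorke \cite{LY} extended this to Hilbert spaces and obtained $TL\geq 4$ in Banach spaces. Busenberg, Fisher and Martelli raised the latter bound to $TL\geq 6$ in \cite{BFM1}, and in \cite{BFM2} they found an orbit in $L^1([0,1]^2)$ with $TL=6$. These theorems are the model for the period estimates of Robinson and Vidal-L\'opez \cite{RV} and of Herzog and Kunstmann \cite{HK} for parabolic equations, and of \'Cwiszewski and Klinikowski \cite{CK} for strongly damped hyperbolic equations. Yet even for \eqref{ode} it has not been understood how the best constant depends on the phase space.

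Let $X$ be a real Banach space of dimension at least two. Denote by $\gamma(X)$ the infimum of $TL$ over all sets $D\subset X$, all $L$-Lipschitz maps $f:D\to X$ and all nonconstant $T$-periodic solutions $u:\R\to D$ of \eqref{ode}. Put
$$
\gamma_n:=\inf\{\gamma(X)\mid \dim X=n\}.
$$
The closest earlier work is that of Nieuwenhuis, Robinson and Steinerberger \cite{NRS}. They proved that each orbit in a strictly convex space has $TL>6$, and that $\gamma(L^p)>6$ for $p$ between about $1.43$ and $3.35$. They also recorded the following open questions.
\begin{enumerate}
\item[(Q1)] Can $TL=6$ occur in a finite-dimensional space?
\item[(Q2)] Which intrinsic property of $X$ governs $\gamma(X)$?
\item[(Q3)] Does the bound $TL\geq 2\pi$ characterize Hilbert spaces?
\item[(Q4)] Does every space contain an orbit with $TL\leq 2\pi$?
\item[(Q5)] Can $\gamma(X)$ be different from both $6$ and $2\pi$?
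\end{enumerate}
We answer (Q1) and (Q3)--(Q5). For (Q2) we identify the isomorphic property that separates $\gamma(X)$ from $6$. We also find the order of $\gamma_n-6$.

It is convenient to eliminate $f$ and $T$. Let $\T:=\R/\Z$. We call a nonconstant $u\in C^1(\T,X)$ an \emph{$L$-loop} if
\begin{equation}\label{loop}
\|\dot u(a)-\dot u(b)\|\leq L\|u(a)-u(b)\|\quad\mbox{ for all } a,b\in\T .
\end{equation}
Rescaling time turns a nonconstant $T$-periodic solution of \eqref{ode} into a $TL$-loop. Conversely, an $L$-loop solves \eqref{ode} with the $L$-Lipschitz map given on $D=u(\T)$ by $f(u(a)):=\dot u(a)$. So $\gamma(X)$ is the infimum of those $L$ for which $X$ contains an $L$-loop. In particular, $\gamma_n$ is nonincreasing. For a loop $u$ we write
$$
q(t):=t(1-t),\qquad F(s,t):=\frac{\|u(s+t)-u(s)\|}{q(t)},\qquad s\in\T,\ 0<t<1 .
$$
The function $F$ is bounded. Multiplying $u$ by a constant we may assume that $\sup F=1$, and then $u$ is called \emph{normalized}. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. Our starting point is a stable form of the inequality $TL\geq 6$.

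\begin{thm}\label{thm-stab}
Every normalized $L$-loop in a Banach space satisfies $L\geq 6$ and
\begin{equation}\label{stab}
\int_0^1\!\int_{\T}\big(1-F(s,t)\big)\,q(t)\,ds\,dt\leq C(L-6).
\end{equation}
\end{thm}

\noindent Recall that $X$ has the Radon--Nikod\'ym property if and only if every Lipschitz curve in $X$ is differentiable almost everywhere. Reflexive spaces and separable dual spaces have this property (see \cite[Chapter 5]{BL}). Hence the next statement answers (Q1) in the negative.

\begin{cor}\label{cor-rnp}
If $u$ is a nonconstant $T$-periodic solution of \eqref{ode} and $TL=6$, then $\dot u$ is nowhere differentiable. In particular, $TL>6$ in every space with the Radon--Nikod\'ym property.
\end{cor}

\noindent Both statements are proved in Section 2.

In Section 3 we turn to uniform bounds. A Banach space is \emph{superreflexive} if all its ultrapowers are reflexive or, equivalently, if it has an equivalent uniformly convex norm (see \cite{Pisier}).

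\begin{thm}\label{thm-super}
A Banach space $X$ is superreflexive if and only if $\gamma(X,\|\cdot\|')>6$ for every equivalent norm $\|\cdot\|'$ on $X$.
\end{thm}

\noindent This is a dynamical counterpart of the theorem of James and Sch\"affer \cite{JS} on the girth of spheres.

In Section 4 we show that Yorke's bound is valid for all norms exactly up to dimension two.

\begin{thm}\label{thm-low}
{\em (i)} If $\dim X=2$, then
$$
\gamma(X)=2\pi\cdot\min\{\|J\|\mid J:X\to X\mbox{ linear},\ J^2=-\mathrm{Id}\}.
$$
Thus $\gamma(X)\geq 2\pi$, with equality if and only if $X$ has a linear isometry $J$ with $J^2=-\mathrm{Id}$.

{\em (ii)} There is a map $f:\R^3\to\R^3$, with Lipschitz constant $1$ in the $\ell_1$-norm, for which \eqref{ode} has a nonconstant solution of period less than $2\pi$.
\end{thm}

\noindent Part (i) answers (Q3)--(Q5), see Remark \ref{rem-plane}. Part (ii) disproves the assertion of \cite{Zevin} that $TL\geq 2\pi$ for every norm on $\R^n$. (Lemma 1 of that preprint passes from the Lipschitz condition to a componentwise one, which does not follow.)

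Section 5 is devoted to our main result.

\begin{thm}\label{thm-main}
There are absolute constants $c,C>0$ such that
$$
6+\frac{c}{n^3}\leq\gamma_n\leq 6+\frac{C}{n^3}\quad\mbox{ for all } n\geq 2 .
$$
\end{thm}

\noindent In Section 6 we apply the method to $\R^n$ with the maximum norm, where the excess over $6$ has exact order $1/n$.

All our lower bounds apply in particular to fields defined on the whole space, and the examples in Sections 4 and 6 are of this kind. The examples in Sections 3 and 5 are, like that of \cite{BFM2}, fields defined on the orbit. We do not claim that they extend to the whole space with the same Lipschitz constant.

\section{General stability estimate -- proof of Theorem \ref{thm-stab}}
For $a,b\in\T$ we denote their distance in $\T$ by $|a-b|$. A function on $[0,1]$ with equal values at $0$ and $1$, such as $q$, is also regarded as a function on $\T$, and $\bar w:=\int_\T w$. For a continuous scalar or vector function $w$ on $\T$, $s\in\T$ and $t\in[0,1]$, put
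$$
\Lambda_{s,t}(w):=\int_0^1\big[w(s+tr)-w(s-(1-t)r)\big]\,dr .
$$
If $0<t<1$, this is the mean of $w$ over the arc $I=[s,s+t]$ minus its mean over the complementary arc $I^c$. Hence
\begin{equation}\label{Lambda}
q(t)\Lambda_{s,t}(w)=(1-t)\int_I w-t\int_{I^c}w=\int_I(w-\bar w).
\end{equation}
For a loop $u$ this gives $u(s+t)-u(s)=q(t)\Lambda_{s,t}(\dot u)$, which is the identity behind the proof in \cite{BFM1}. Therefore $F(s,t)=\|\Lambda_{s,t}(\dot u)\|$ extends continuously to $\T\times[0,1]$, with $F(s,0)=\|\dot u(s)\|$. We shall read this identity as an inequality for a Markov operator and verify Doeblin's minorization condition.

\begin{proof}[Proof of Theorem \ref{thm-stab}]
Let $\nu$ be the probability measure $6q(t)\,ds\,dt$ on $\T\times[0,1]$. For continuous $G$ define
$$
PG(s,t):=\int_0^1G(s-(1-t)r,\,r)\,6q(r)\,dr .
$$
The operator $P$ is positive, $P1=1$ and $\int PG\,d\nu=\int G\,d\nu$. The points $s+tr$ and $s-(1-t)r$ differ by $r$, so \eqref{loop} yields
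\begin{equation}\label{subharm}
F\leq (L/6)\,PF .
\end{equation}
Integrating against $\nu$ we recover $L\geq6$.

We claim that there is an absolute constant $\kappa>0$ such that
\begin{equation}\label{doeblin}
P^9G\geq\kappa\int G\,d\nu\quad\mbox{ everywhere, for all continuous } G\geq 0 .
\end{equation}
Let $r_1,\dots,r_9$ be independent random variables with density $6q$, and let $r_0:=t$. Then
$$
P^9G(s,t)=\mathbb{E}\,G(s-S,r_9),\qquad S:=\sum_{j=1}^9(1-r_{j-1})r_j .
$$
Condition on all the variables except $r_3,r_5,r_7$, and suppose that $r_2,r_4,r_6,r_8\leq1/4$. This event has positive probability and is independent of $r_9$. Up to an additive constant, $S$ is now $\beta_3r_3+\beta_5r_5+\beta_7r_7$, where $\beta_j=1-r_{j-1}-r_{j+1}\in[1/2,1]$. Since $6q\geq1/2$ on $[1/10,9/10]$, each $\beta_jr_j$ has density at least $1/2$ on an interval of length $2/5$. The convolution of the indicators of three such intervals is supported on an interval of length $6/5$ and is at least $1/200$ on the concentric interval of length $1$. So the conditional density of $S$ modulo $1$ is at least $1/1600$ on all of $\T$, and \eqref{doeblin} follows.

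Iterate \eqref{subharm}, evaluate at a point where $F=1$, and apply \eqref{doeblin} to $G=1-F$. This gives
$$
1\leq (L/6)^9\Big(1-\kappa\int(1-F)\,d\nu\Big).
$$
Hence $\kappa\int(1-F)\,d\nu\leq1-(6/L)^9\leq\frac32(L-6)$, which is \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rnp}]
We may assume that $u$ is a normalized $6$-loop. By \eqref{stab} and continuity, $F\equiv1$. So, for every $s$ and small $h>0$,
$$
\|\dot u(s)\|=1\quad\mbox{ and }\quad\|u(s+h)-u(s-h)\|=2h-4h^2 .
$$
If $\dot u$ were differentiable at $s$, we would have $u(s+h)-u(s-h)=2h\,\dot u(s)+o(h^2)$, a contradiction. The last assertion follows because $\dot u$ is Lipschitz by \eqref{loop}.
\end{proof}

The rest of the paper uses the functions that maximize $\Lambda_{s,t}$. A \emph{profile} is a concave Lipschitz function $d\not\equiv0$ on $[0,1]$ with $d(0)=0$ and $d(1-r)=d(r)$. A function $w:\T\to\R$ is \emph{$d$-admissible} if $w(a)-w(b)\leq d(a-b)$ for all $a,b\in\T$. Such a function satisfies $\Lambda_{s,t}(w)\leq\bar d$. For $0<t<1$ define $w^d_{s,t}:\T\to\R$ by
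$$
w^d_{s,t}(s+tr):=t\,d(r),\qquad w^d_{s,t}(s-(1-t)r):=-(1-t)\,d(r),\qquad 0\leq r\leq1 .
$$
In the language of optimal transport, this is a Kantorovich potential between the uniform measures on $I$ and $I^c$. Its derivative equals $d'(r)$ at both points $s+tr$ and $s-(1-t)r$, and so has total variation $4d'(0)$ on $\T$.

\begin{lm}\label{lem-prof}
Let $d$ be a profile.

{\em (i)} The function $w^d_{s,t}$ is $d$-admissible and $\Lambda_{s,t}(w^d_{s,t})=\bar d$.

{\em (ii)} If a $d$-admissible function is replaced on a proper closed arc by the affine function with the same values at the endpoints, then it remains $d$-admissible.
\end{lm}
\begin{proof}
(i) The value of $\Lambda_{s,t}$ is immediate. At $a=s+tr$ and $b=s-(1-t)r'$ the values of $w^d_{s,t}$ differ by $td(r)+(1-t)d(r')\leq d(tr+(1-t)r')=d(a-b)$. Concavity and symmetry give $|d(r)-d(r')|\leq d(|r-r'|)$. Hence $\theta|d(r)-d(r')|\leq d(\theta|r-r'|)$ for $\theta\in\{t,1-t\}$, which covers two points of the same arc.

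(ii) Let $Q$ be the arc, $\delta$ its length and $\tilde w$ the new function. If $b$ is not interior to $Q$, then $|\tilde w(a)-\tilde w(b)|-d(a-b)$ is a convex function of $a\in Q$ and is nonpositive at the endpoints. If $a,b$ bound a subarc of $Q$ of length $\theta\delta$, then $|\tilde w(a)-\tilde w(b)|\leq\theta d(\delta)\leq d(\theta\delta)$.
\end{proof}

\noindent We refer to the operation in (ii) as \emph{interpolation}. On an arc of length $\delta$ it changes a function $w$ by at most $\delta\operatorname{Lip}(w)$ in the uniform norm, and by at most $\delta^2$ times the oscillation of $w'$ on the arc in the $L^1$-norm.

\section{Superreflexive spaces -- proof of Theorem \ref{thm-super}}
We use the following theorem of James (see \cite{James} and \cite[Chapter 11]{Pisier}). If $Y$ is not superreflexive, then for each $N$ there are $z_1,\dots,z_N\in Y$ and $z_1^*,\dots,z_N^*\in Y^*$, all of norm at most one, such that $z_k^*(z_j)=1/2$ for $j\leq k$ and $z_k^*(z_j)=0$ for $j>k$.

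\begin{lm}\label{lem-james}
If $X$ is not superreflexive, then there are $z^N_j\in X$ and $\phi^N_k\in X^*$, where $N\geq1$ and $1\leq j,k\leq N$, such that $\|z^N_j\|\leq1$, $\|\phi^N_k\|\leq6$ and
$$
\phi^N_k(z^{N'}_j)=1\ \mbox{ if } N'=N\mbox{ and } j\leq k,\qquad \phi^N_k(z^{N'}_j)=0\ \mbox{ otherwise}.
$$
\end{lm}
\begin{proof}
We proceed by induction on $N$. Let $E$ be the span of the vectors already chosen. Pick finitely many functionals of norm one whose maximum at each $e\in E$ is at least $\|e\|/2$. Let $Y$ be the common kernel of these functionals and of those already chosen. Then $\|e\|\leq2\|e+y\|$, and so $\|y\|\leq3\|e+y\|$, for $e\in E$ and $y\in Y$. Having finite codimension, $Y$ is not superreflexive. Apply James' theorem in $Y$ and put $z_j^N:=z_j$. Extend $2z_k^*$ to $E\oplus Y$ by zero on $E$, and then to a functional $\phi_k^N$ on $X$ by the Hahn--Banach theorem.
\end{proof}

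\begin{proof}[Proof of Theorem \ref{thm-super}]
Let $X$ be superreflexive. This property is preserved by equivalent norms, so it suffices to show that $\gamma(X)>6$. Otherwise there are normalized $L_k$-loops $u_k$ with $u_k(0)=0$, $L_k\leq7$ and $L_k\to6$. We have $\|\dot u_k\|\leq1$, so $\dot u_k$ is $7$-Lipschitz and
$$
\|u_k(a+h)-u_k(a)-h\dot u_k(a)\|\leq4h^2 .
$$
Let $\mathcal U$ be a free ultrafilter on $\mathbb{N}$. Then $u(a):=(u_k(a))_{\mathcal U}$ is a $C^1$ curve in the ultrapower $X_{\mathcal U}$, with $\dot u(a)=(\dot u_k(a))_{\mathcal U}$, and it satisfies \eqref{loop} with $L=6$. By normalization, $1\leq2\max\|\dot u_k\|$, so $\|\dot u_k(a_k)\|\geq1/2$ for some $a_k$. Hence $\|\dot u(a)\|\geq1/2$ at $a=\lim_{\mathcal U}a_k$. Thus $u$ is a $6$-loop in a reflexive space, contrary to Corollary \ref{cor-rnp}.

Now let $X$ be not superreflexive, and use Lemma \ref{lem-james}. For $N\geq13$ let $y_N:\T\to X$ be the continuous piecewise affine function with mean zero whose derivative on $[(j-1)/N,j/N]$ is $z^N_j-\frac1N\sum_iz^N_i$. Put $u_N(a):=\int_0^ay_N$.

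Given $N$, $s$ and $t$, let $w$ be obtained from $w^q_{s,t}$ by interpolation on these $N$ arcs. By Lemma \ref{lem-prof}, $w$ is $q$-admissible and $\Lambda_{s,t}(w)\geq1/6-2/N$. Its slopes $g_1,\dots,g_N$ are means of $(w^q_{s,t})'$. They have sum zero and, with $g_{N+1}:=0$, satisfy $\sum_{k=1}^N|g_k-g_{k+1}|\leq5$. The functional
$$
\phi_{N,s,t}:=\sum_{k=1}^N(g_k-g_{k+1})\phi^N_k
$$
has norm at most $30$ and takes the value $g_j$ at $z^N_j$. Hence $\phi_{N,s,t}\circ y_N=w-\bar w$, and $\phi_{N,s,t}\circ y_{N'}=0$ for $N'\neq N$.

Let $B$ be the closed convex hull of the ball $\{\|x\|\leq1/30\}$ and of all the vectors
$$
\frac{y_N(a)-y_N(b)}{q(a-b)},\qquad N\geq13,\ a\neq b .
$$
These vectors form a symmetric set and have norm at most $4$, since $q(a-b)\geq|a-b|/2$. So $B$ is the unit ball of an equivalent norm $\|\cdot\|'$. Every $\phi_{N,s,t}$ is bounded by $1$ on $B$. Consequently, by \eqref{Lambda},
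$$
\|\dot u_N(s+t)-\dot u_N(s)\|'\leq q(t),\qquad\|u_N(s+t)-u_N(s)\|'\geq(1/6-2/N)\,q(t).
$$
Thus $u_N$ is a $(1/6-2/N)^{-1}$-loop for the new norm, and $\gamma(X,\|\cdot\|')=6$.
\end{proof}

\section{Dimensions two and three -- proof of Theorem \ref{thm-low}}
The idea in the plane is that the mean of the Jacobian of $f$ over the region enclosed by the orbit is a linear field which turns at least as fast as the orbit. This mean depends only on the values of $f$ on the orbit.

\begin{proof}[Proof of Theorem \ref{thm-low} (i)]
The minimum exists by compactness. If $J^2=-\mathrm{Id}$, then $\|J\|\geq1$, with equality exactly when $J$ is an isometry. All nonzero solutions of $\dot u=Ju$ have period $2\pi$, so $\gamma(X)\leq2\pi\|J\|$.

Conversely, let $u$ be an $L$-loop. Rescaling time, which can only decrease $L$, we may assume that its minimal period is $1$. By \eqref{loop} and Gronwall's inequality, $u(a)=u(b)$ implies $u(a+\cdot)=u(b+\cdot)$, and $\dot u(a)=0$ implies that $u$ is constant. So $u$ is a regular $C^1$ Jordan curve. Let $\Omega$ be the region it encloses. The curve does not lie on a line, so we can choose linear coordinates in $X$ such that
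$$
\int_\T\dot u_i\dot u_j=\delta_{ij},\qquad i,j=1,2 .
$$
Scalar products, lengths and areas below refer to these coordinates, and $J$ is the rotation by $\pi/2$. The curve has length at most $\sqrt2$ by the Cauchy--Schwarz inequality. The isoperimetric inequality gives $|\Omega|\leq1/(2\pi)$.

Take $e$ with $\langle e,e\rangle=1$ and put $\xi(a):=\langle Je,u(a)\rangle$. By the choice of coordinates and the area formula,
\begin{equation}\label{slices}
Je=\int_\T\dot\xi(a)\,\dot u(a)\,da=\int_\R\ \sum_{\xi(a)=\lambda}\operatorname{sgn}\dot\xi(a)\cdot\dot u(a)\ d\lambda .
\end{equation}
Almost every $\lambda$ is a regular value of $\xi$. For such $\lambda$ the line $\{x\mid\langle Je,x\rangle=\lambda\}$, which is parallel to $e$, crosses the curve transversally at finitely many points. These are the endpoints of the segments in which the line meets $\Omega$. At the two ends of a segment $\dot\xi$ has opposite signs, because the line enters $\Omega$ at one and leaves it at the other. By \eqref{loop}, a segment of Euclidean length $l$ therefore contributes a vector of norm at most $Ll\|e\|$ to the sum in \eqref{slices}. Integration in $\lambda$ gives $\|Je\|\leq L|\Omega|\,\|e\|$. Hence $L\geq2\pi\|J\|$.
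\end{proof}

\begin{rem}\label{rem-plane}
The rotation by $\pi/2$ is an isometry of $\ell_p^2$, so $\gamma(\ell_p^2)=2\pi$ for all $1\leq p\leq\infty$. This answers (Q3) in the negative.

If the unit ball of $X=\mathbb C$ is a regular hexagon, then $\gamma(X)=4\pi/\sqrt3>2\pi$. This answers (Q4) in the negative and (Q5) in the affirmative. Indeed, $z\mapsto iz$ has norm $2/\sqrt3$. Every real-linear $J$ with $J^2=-\mathrm{Id}$ has the form $Jz=i\alpha z+\beta\bar z$ with $\alpha\in\R$ and $\alpha^2=1+|\beta|^2$. The mean of its conjugates by the rotations of the hexagon is $z\mapsto i\alpha z$, so $\|J\|\geq2/\sqrt3$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-low} (ii)]
Let $\sigma,k:\R\to\R$ be nondecreasing and $1$-Lipschitz, and consider the system
\begin{equation}\label{3d}
\dot x=-y-z+k(z),\qquad\dot y=x-\sigma(x)+|k(z)|,\qquad\dot z=\sigma(x).
\end{equation}
Its right-hand side is the sum of $(0,x-\sigma(x),\sigma(x))$, $(-y,0,0)$ and $(k(z)-z,|k(z)|,0)$. Each of these is a $1$-Lipschitz function of one variable with values in $\ell_1^3$. So the field is $1$-Lipschitz on $\ell_1^3$. We shall choose $\sigma$ and $k$ together with the solution.

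Let $\zeta$ be the odd function with
$$
\zeta'(t)=\frac{7}{25-24\cos t}-1 .
$$
It is $2\pi$-periodic, since the fraction is a Poisson kernel and has mean one. It increases on $[0,t_0]$ and decreases to zero on $[t_0,\pi]$, where $t_0=\arccos(3/4)<\pi/4$. Moreover, $0\leq-\zeta''(t)\leq168\sin t$ on $[0,\pi]$. Choose a smooth odd $k_0:\R\to\R$ with $0\leq k_0'\leq1$ which vanishes on $[0,\zeta(\pi/4)]$ and is positive at $\zeta(t_0)$. Then $b:=k_0\circ\zeta$ is odd, nonnegative on $[0,\pi]$, zero on $[\pi/4,\pi]$ and positive at $t_0$. Both $b$ and $|b|$ are smooth, and
$$
b(t)+i|b(t)|=i\sum_{j\in\Z}B_je^{ijt},\qquad B_j=\frac1\pi\int_0^{\pi/4}b(t)(\cos jt-\sin jt)\,dt .
$$
The numbers $B_j$ are real and decay rapidly, and $B_1>0$. For small $\beta>0$ put
$$
\omega:=1+\beta B_1,\qquad\chi(t):=e^{it}+\beta\sum_{j\neq1}\frac{B_j}{\omega j-1}\,e^{ijt}.
$$
Comparing Fourier coefficients, we see that
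\begin{equation}\label{chi}
\omega\chi'=i\chi+\beta(b+i|b|).
\end{equation}
The function $\xi:=\operatorname{Re}\chi$ is even and $2\pi$-periodic, so $\xi'(0)=\xi'(\pi)=0$. Since $|\omega j-1|\geq1$ for $j\neq1$, we have $\xi-\cos=O(\beta)$ in $C^2$. Hence $-\xi'(t)\geq\frac12\sin t$ on $[0,\pi]$ for small $\beta$. The formula
$$
\sigma(\xi(t)):=\beta\omega\,\zeta'(t),\qquad0\leq t\leq\pi,
$$
therefore defines a function on the range of $\xi$, and $0\leq\sigma'\leq336\beta\omega\leq1$ for small $\beta$. Extend $\sigma$ continuously by constants. By evenness and periodicity the formula holds for all $t$. Finally, let $k(z):=\beta k_0(z/\beta)$ and
$$
x(t):=\xi(\omega t),\qquad z(t):=\beta\zeta(\omega t),\qquad y(t):=\operatorname{Im}\chi(\omega t)-z(t).
$$
Then $\dot z=\sigma(x)$ and $k(z(t))=\beta b(\omega t)$. The real and imaginary parts of \eqref{chi} read $\dot x=-y-z+k(z)$ and $\dot y+\dot z=x+|k(z)|$. So \eqref{3d} has a nonconstant solution of period $2\pi/\omega<2\pi$.
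\end{proof}

\section{Spaces of dimension $n$ -- proof of Theorem \ref{thm-main}}
For the lower bound we show that the scalar components of $\ddot u$, for an almost extremal loop, must approximate most of the functions
$$
v_{s,t}:=(w^q_{s,t})' .
$$
The function $v_{s,t}$ equals $1$ at $s$, equals $-1$ at $s+t$, and is affine on both arcs between these points. We first need a quantitative uniqueness statement for the maximizers of $\Lambda_{s,t}$.

\begin{lm}\label{lem-pot}
Let $1/3\leq t\leq2/3$, let $w$ be $q$-admissible and let $\eta:=1/6-\Lambda_{s,t}(w)$. If $\psi:\T\to\R$ is $1$-Lipschitz and $\psi(s)=\psi(s+t)=0$, then
$$
\Big|\int_\T(w'-v_{s,t})\,\psi\Big|\leq\eta+2\int_\T\psi^2 .
$$
\end{lm}
\begin{proof}
Put $e:=w-w^q_{s,t}$, $e_1(r):=e(s+tr)$ and $e_2(r):=e(s-(1-t)r)$. Then $\int_0^1(e_2-e_1)=\eta$. By admissibility, for all $r,r'\in[0,1]$,
\begin{equation}\label{slack0}
e_1(r)-e_2(r')\leq q(tr+(1-t)r')-tq(r)-(1-t)q(r')=q(t)(r-r')^2 .
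\end{equation}
Let $\chi$ be $1$-Lipschitz on $[0,1]$ with $\chi(0)=\chi(1)=0$. Then $r\mapsto r+\chi(r)$ is a nondecreasing map of $[0,1]$ onto itself. Put $r'=r+\chi(r)$ in \eqref{slack0}, multiply by $1+\chi'(r)\geq0$ and integrate. Since $\int\chi^2\chi'=0$, we get $\int e_1\chi'\leq\eta+q(t)\int\chi^2$. We may replace $\chi$ by $-\chi$, and we may exchange the roles of $r$ and $r'$. After integration by parts this gives
$$
\Big|\int_0^1e_i'\,\chi\Big|\leq\eta+q(t)\int_0^1\chi^2,\qquad i=1,2 .
$$
Take $\chi(r)=\psi(s+tr)/t$ for $i=1$ and $\chi(r)=\psi(s-(1-t)r)/(1-t)$ for $i=2$. With $I=[s,s+t]$ we obtain
$$
\Big|\int_Ie'\psi\Big|\leq t\eta+\frac{1-t}{t}\int_I\psi^2,\qquad
\Big|\int_{I^c}e'\psi\Big|\leq(1-t)\eta+\frac{t}{1-t}\int_{I^c}\psi^2 .
$$
It remains to add these inequalities.
\end{proof}

Let $u$ be a normalized $L$-loop. For each $(s,t)$ choose $\phi_{s,t}\in X^*$ of norm one with $\phi_{s,t}(u(s+t)-u(s))=\|u(s+t)-u(s)\|$. By \eqref{loop} and $F\leq1$, the function
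\begin{equation}\label{component}
w=L^{-1}\phi_{s,t}\circ\dot u
\end{equation}
is $q$-admissible. For this function the number $\eta$ in Lemma \ref{lem-pot} equals
$$
\eta(s,t):=\frac16-\frac{F(s,t)}{L}=\frac{1-F(s,t)}{L}+\frac{L-6}{6L}\geq0 .
$$
Theorem \ref{thm-stab} gives
\begin{equation}\label{eta}
\int_{1/3}^{2/3}\!\int_\T\eta(s,t)\,ds\,dt\leq C(L-6).
\end{equation}
The dimension now enters through the trace of a projection, as is customary in lower bounds for Kolmogorov widths.

\begin{prop}\label{prop-lower}
Every $L$-loop in an $n$-dimensional space satisfies $L\geq6+cn^{-3}$.
\end{prop}
\begin{proof}
Let the loop $u$ be normalized. Define $\psi_0(a)$ to be $\dist(a,\Z)$ for $|a|\leq1$, $-\dist(a,\Z)$ for $1\leq|a|\leq2$, and $0$ for all other $a\in\R$. The function $\psi_0$ is orthogonal to affine functions, and
$$
\int_\R|a|\,\psi_0(a)\,da=-\frac12,\qquad\int_\R\psi_0^2=\frac13 .
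$$
Fix $t\in[1/3,2/3]$ and $s_0\in\T$. Put $\eps:=1/(24n)$ and
$$
s_j:=s_0+4j\eps,\qquad\psi_j(s_j+a):=\eps\,\psi_0(a/\eps)\ \mbox{ for }|a|\leq1/2,\qquad j=1,\dots,2n .
$$
The supports of the $\psi_j$ do not overlap and fill an arc of length $1/3$, which contains none of the points $s_i+t$. On this arc $v_{s_i,t}(a)+|a-s_i|/q(t)$ is affine. Hence
$$
\int_\T v_{s_i,t}\,\psi_j=\delta_{ij}\,\frac{\eps^3}{2q(t)},\qquad\int_\T\psi_j^2=\frac{\eps^3}{3}.
$$

The vectors $\alpha\in\R^{2n}$ with $\sum_j\alpha_j\int_\T\dot u\,\psi_j'=0$ form a subspace of dimension at least $n$. Let $\Pi$ be the matrix of the orthogonal projection onto it. Fix $i$ and let $\alpha$ be the $i$-th column of $\Pi$, so that $\alpha_i=\sum_j\alpha_j^2=\Pi_{ii}\leq1$. The function $\psi:=\sum_j\alpha_j\psi_j$ is $1$-Lipschitz and vanishes at $s_i$ and $s_i+t$. Moreover, $\int w'\psi=-\int w\psi'=0$ for every $w$ of the form \eqref{component}. Since $q(t)\leq1/4$, Lemma \ref{lem-pot} yields
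$$
2\eps^3\,\Pi_{ii}\leq\eta(s_i,t)+\tfrac23\eps^3\,\Pi_{ii}.
$$
The trace of $\Pi$ is at least $n$, so $\sum_i\eta(s_i,t)\geq\frac43n\eps^3$. Integrating over $s_0$ we get $\int_\T\eta(s,t)\,ds\geq\frac23\eps^3$. Now \eqref{eta} gives the assertion.
\end{proof}

For the upper bound we construct loops from families of admissible functions.

\begin{lm}\label{lem-constr}
Let $d$ be a profile and $W$ a set of $d$-admissible functions. Suppose that for all $s\in\T$ and $0<t\leq1/2$ there is $w\in W$ with
\begin{equation}\label{need}
q(t)\Lambda_{s,t}(w)\geq\bar d\cdot d(t).
\end{equation}
Then $\ell_\infty(W)$ contains a $(1/\bar d)$-loop lying in a subspace of dimension at most $\dim\operatorname{span}W$.
\end{lm}
\begin{proof}
Put $u(a):=\big(\int_0^a(w-\bar w)\big)_{w\in W}$. The functions in $W$ are uniformly Lipschitz, so $u$ is of class $C^1$, and $\|\dot u(a)-\dot u(b)\|\leq d(a-b)$. By \eqref{Lambda} and \eqref{need}, $\|u(a)-u(b)\|\geq\bar d\cdot d(a-b)$. Finally, each $u(a)$ is the restriction to $W$ of a linear functional on $\operatorname{span}W$.
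\end{proof}

For small $\tau>0$ we define two profiles $p$ and $g$ by their values on $[0,1/2]$:
\begin{equation}\label{pg}
p(r):=\begin{cases}(1-2\tau)r,&r\leq\tau,\\ q(r)-\tau^2,&r\geq\tau,\end{cases}
\qquad g(r):=(1-\tau)\tau^2\Big[1-\Big(1+\frac{r}{4\tau}\Big)^{-2}\Big].
\end{equation}
The function $p$ is of class $C^1$ on $[0,1]$, with $p\leq q$ and $|q'-p'|\leq2\tau$. Also $g'(0)\leq\tau/2$. Away from the arc $[s,s+t]$ the function $w^p_{s,t}$ is admissible with room to spare.

\begin{lm}\label{lem-room}
If $I=[s,s+t]$ and $\dist(a,I)\geq\rho\geq8\tau$, then
$$
w^p_{s,t}(a)-w^p_{s,t}(b)\leq p(a-b)-\tfrac12\rho\,|a-b|\quad\mbox{ for all } b\in\T .
$$
\end{lm}
\begin{proof}
The function $w^p_{s,t}-w^q_{s,t}$ is $2\tau$-Lipschitz, and $q(a-b)-p(a-b)\leq2\tau|a-b|$. So it suffices to prove that
$$
w^q_{s,t}(a)-w^q_{s,t}(b)\leq q(a-b)-\rho\,|a-b| .
$$
If $b\in I$, the left-hand side is nonpositive, while $q(a-b)\geq|a-b|/2\geq\rho|a-b|$. Otherwise write $a=s-(1-t)r$ and $b=s-(1-t)r'$, where $\rho\leq r\leq1-\rho$. By the symmetry of $q$ we may assume that $r'\geq r$. Put $\delta:=(1-t)(r'-r)$, so that $|a-b|\leq\delta\leq r'-r$. Then
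$$
q(a-b)-w^q_{s,t}(a)+w^q_{s,t}(b)=\delta(1-\delta)-\delta(1-r-r')\geq2r\delta\geq\rho\,|a-b| .\qedhere
$$
\end{proof}

We shall approximate $w^{p+g}_{s,t}$ by piecewise quadratic functions. A single uniform grid would lose a logarithmic factor, because short arcs require a finer resolution. To obtain this resolution without increasing the dimension, we make the fine corrections periodic. Their unwanted copies are absorbed by means of Lemma \ref{lem-room}.

\begin{prop}\label{prop-upper}
If $N=2^m$ is sufficiently large, then some space of dimension at most $4N$ contains an $L$-loop with $L\leq6+CN^{-3}$.
\end{prop}
\begin{proof}
Put $\eps:=1/N$ and $\tau:=A\eps$. Here $A\geq8$ is an absolute constant to be fixed at the end, and until then the constants $C$ do not depend on it. We assume that $\tau\leq1/100$. Let $d:=p+g$ and $\ell:=q-d$. From \eqref{pg} we get
\begin{equation}\label{ell}
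\ell(t)\geq\frac{\tau t}{2}\ \mbox{ for }0\leq t\leq\tau,\qquad
\ell(t)\geq\tau^3+\frac{\tau^4}{2t^2}\ \mbox{ for }\tau\leq t\leq\frac12 .
\end{equation}
Also $\ell(t)\leq\tau^3+\tau^2(1+t/(4\tau))^{-2}$ on $[0,1/2]$, whence
\begin{equation}\label{dbar}
\bar d\geq1/6-9\tau^3\geq1/7 .
\end{equation}

Let $\eps_k:=2^{-k}\eps$. We call the arcs $[j\eps_k,(j+1)\eps_k]$ the \emph{cells of level $k$}. For $0\leq k\leq m$ let $V_k$ be the space of continuous functions on $\T$ which have period $4^{-k}$ and are polynomials of degree at most two on each cell of level $k$. One period consists of $2^{-k}N$ cells, so $\dim V_k=2^{1-k}N$. Hence $V:=V_0+\dots+V_m$ has dimension at most $4N$.

We claim that for all $s\in\T$ and $0<t\leq1/2$ there is a $d$-admissible $w\in V$ with
\begin{equation}\label{goal}
q(t)\,|\Lambda_{s,t}(w^d_{s,t}-w)|\leq CA^{-1}\ell(t).
\end{equation}
Write $I=[s,s+t]$ and note that, by \eqref{Lambda}, every continuous $e$ satisfies
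\begin{equation}\label{err}
q(t)\,|\Lambda_{s,t}(e)|\leq\int_I|e|+t\int_{I^c}|e| .
\end{equation}
If $t\leq\tau$, let $w$ be obtained from $w^d_{s,t}$ by interpolation on all cells of level $0$. Then $|w^d_{s,t}-w|\leq\eps$, so the left-hand side of \eqref{goal} is at most $2t\eps\leq4A^{-1}\ell(t)$. From now on let $\tau<t\leq1/2$.

\emph{Step 1: refinement near the knots.} The function $h:=w^p_{s,t}$ is of class $C^1$ and piecewise quadratic. It has two inner knots $s+t\tau$, $s+t-t\tau$ and two outer knots $s-(1-t)\tau$, $s+t+(1-t)\tau$. Between the inner knots $h''=-2/t$. Between an inner knot and the adjacent outer knot $h''=0$. On the remaining arc $h''=2/(1-t)\leq4$. Since $(1-t)\tau\geq4\eps$, the function $h$ is concave on $I^+:=[s-\eps,s+t+\eps]$. Cells containing an inner knot lie in $I^+$, and cells containing an outer knot are disjoint from $I^+$.

Let $h_k$ be obtained from $h$ by interpolation on the cells of level $0$ with an outer knot in the interior and on the cells of level $k$ with an inner knot in the interior. Then $h_k$ has degree at most two on every cell of level $k$. In particular $h_0\in V_0$. Moreover,
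\begin{equation}\label{hk}
\|h-h_k\|_{L^1}\leq C\eps^3+C\eps_k^3/t .
\end{equation}
For $k\geq1$, the difference $\Delta_k:=h_k-h_{k-1}$ is supported in at most two cells of level $k-1$, contained in $I^+$. On each of them $h_k$ is concave and $h_{k-1}$ is its chord. Therefore
\begin{equation}\label{Delta}
\Delta_k\geq0,\qquad\operatorname{Lip}(\Delta_k)\leq4\eps_k/t,\qquad\|\Delta_k\|_{L^1}\leq C\eps_k^3/t .
\end{equation}

\emph{Step 2: periodization.} Put $R:=\frac1{16}\min\{t^{-1/2},t/\tau\}$. Let $K$ be the largest positive integer with $2^K\leq R$, and $K:=0$ if there is none. In both cases $2^K\geq R/2$ and $K\leq m$. Define
$$
\Gamma_k:=\sum_{j=1}^{4^k-1}\Delta_k(\,\cdot+j4^{-k})\ \mbox{ for }1\leq k\leq K,\qquad\Gamma:=\sum_{k=1}^K\Gamma_k .
$$
Then $\Delta_k+\Gamma_k\in V_k$, and so $h_K+\Gamma=h_0+\sum_{k=1}^K(\Delta_k+\Gamma_k)\in V$. The arc $I^+$ has length at most $2t$, and $4^{-k}\geq256t$ for $1\leq k\leq K$. Hence the translates in $\Gamma_k$ have disjoint supports, $\operatorname{Lip}(\Gamma_k)\leq4\eps_k/t$, and $\Gamma_k$ vanishes within distance
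$$
\rho_k:=4^{-k}/2\geq8\tau
$$
of $I$.

\emph{Step 3: admissibility.} We check that $(h+\Gamma)(a)-(h+\Gamma)(b)\leq p(a-b)$ for all $a,b$. If $\Gamma(a)=0$, this follows from Lemma \ref{lem-prof} (i) and $\Gamma\geq0$. Otherwise let $k$ be the least index with $\Gamma_k(a)>0$. Then $\dist(a,I)\geq\rho_k$. All $\Gamma_j$ are nonnegative and $2^k\leq t/(16\tau)\leq t/(128\eps)$, so
$$
\Gamma(a)-\Gamma(b)\leq\sum_{j=k}^K\operatorname{Lip}(\Gamma_j)\,|a-b|\leq\frac{8\eps_k}{t}\,|a-b|\leq\frac{\rho_k}{2}\,|a-b| .
$$
Lemma \ref{lem-room} now gives the required inequality. Thus $h+\Gamma$ is $p$-admissible. All cells used to define $h_K$ lie within distance $2\tau$ of $I$, where $\Gamma=0$. By Lemma \ref{lem-prof} (ii), $h_K+\Gamma$ is $p$-admissible too.

Let $\tilde w\in V_0$ be obtained from $w^g_{s,t}$ by interpolation on all cells of level $0$. It is $g$-admissible. Hence
$$
w:=h_K+\Gamma+\tilde w
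$$
is a $d$-admissible element of $V$.

\emph{Step 4: the error.} We have $w^d_{s,t}-w=(h-h_K)+(w^g_{s,t}-\tilde w)-\Gamma$. From $2^K\geq R/2$ and $t>\tau$ we get
$$
8^{-K}/t\leq C(t^{1/2}+\tau^3/t^4)\leq C(1+\tau/t^2).
$$
So \eqref{hk} gives $\|h-h_K\|_{L^1}\leq C\eps^3(1+\tau/t^2)$. The derivative of $w^g_{s,t}$ has total variation at most $2\tau$, so $\|w^g_{s,t}-\tilde w\|_{L^1}\leq2\tau\eps^2$. Finally, $\Gamma$ vanishes on $I$ and, by \eqref{Delta},
$$
t\,\|\Gamma\|_{L^1}\leq C\sum_{k\geq1}4^k\eps_k^3\leq C\eps^3 .
$$
By \eqref{err}, the left-hand side of \eqref{goal} is at most $CA^{-2}(\tau^3+\tau^4/t^2)$. In view of \eqref{ell} this proves the claim.

Now fix $A$ so large that $CA^{-1}\leq1/7$ in \eqref{goal}. By \eqref{dbar} and Lemma \ref{lem-prof} (i),
$$
q(t)\Lambda_{s,t}(w)\geq\bar d\,q(t)-\bar d\,\ell(t)=\bar d\cdot d(t).
$$
Lemma \ref{lem-constr}, applied to the set of all $d$-admissible elements of $V$, gives a loop with $L=1/\bar d\leq(1/6-9A^3N^{-3})^{-1}$.
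\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The lower bound is Proposition \ref{prop-lower}. For large $n$, the upper bound follows from Proposition \ref{prop-upper} with $n/8<N\leq n/4$, since $\gamma_n$ is nonincreasing. For the remaining $n$ it follows from $\gamma_n\leq2\pi$.
\end{proof}

\section{Application to systems with the maximum norm}
Consider a system
\begin{equation}\label{system}
\dot u_i=f_i(u_1,\dots,u_n),\qquad i=1,\dots,n,
\end{equation}
where the functions $f_i:\R^n\to\R$ satisfy $|f_i(x)-f_i(y)|\leq L\max_j|x_j-y_j|$. For $C^1$ functions this means that $\sum_j|\partial_jf_i|\leq L$ for each $i$. By McShane's theorem \cite{McShane}, a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant. So the infimum of $TL$ over the nonconstant periodic solutions of all globally defined systems \eqref{system} is exactly $\gamma(\ell_\infty^n)$.

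\begin{thm}\label{thm-max}
We have $\gamma(\ell_\infty^2)=2\pi$ and $\gamma(\ell_\infty^n)<2\pi$ for $n\geq4$. Moreover,
$$
6+\frac cn\leq\gamma(\ell_\infty^n)\leq6+\frac Cn\quad\mbox{ for all } n\geq2 .
$$
\end{thm}
\begin{proof}
The first two statements follow from Theorem \ref{thm-low}, because the four functionals $x\pm y\pm z$ embed $\ell_1^3$ isometrically in $\ell_\infty^4$.

For the lower bound, let $u$ be a normalized $L$-loop in $\ell_\infty^n$. We may choose each $\phi_{s,t}$ in \eqref{component} among the $2n$ signed coordinate functionals. Let $B:=[0,1/6]\times[1/2,2/3]$ and $Q:=[1/6,1/2]$. For $z=(s,t)\in B$ and $a\in Q$ we have $v_z(a)=1+2s/t-2a/t$. So for $z,z'\in B$ the function $v:=v_z-v_{z'}$ is affine on $Q$, and its vector of coefficients has length comparable to $|z-z'|$. Put
$$
\psi(a):=\beta\,v(a)\dist(a,\T\setminus Q),
$$
where the absolute constant $\beta>0$ is so small that $\psi$ is $1$-Lipschitz and $4\psi^2\leq\frac12v\psi$. If $\phi_z=\phi_{z'}$, then Lemma \ref{lem-pot} applies at $z$ and at $z'$ with the same $w$. It gives $\int v\psi\leq\eta(z)+\eta(z')+4\int\psi^2$, and hence
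$$
c\,|z-z'|^2\leq\frac12\int_\T v\psi\leq\eta(z)+\eta(z').
$$
Therefore $\{z\in B\mid\eta(z)\leq\lambda\}$ is a union of $2n$ sets of diameter at most $C\sqrt\lambda$, and its area is at most $Cn\lambda$. It follows that $\eta\geq c/n$ on at least half of $B$. By \eqref{eta}, $L-6\geq c/n$.

For the upper bound, let $N$ be large, $\eps:=1/N$ and $\tau:=4\eps$, and let $p$ be as in \eqref{pg}. Then $\bar p\geq1/6-\tau^2\geq1/7$. Let $W$ consist of the functions $w^p_{s',t'}$ with $s',t'\in\eps\Z$ and $0<t'<1$. It has at most $N^2$ elements. Given $I=[s,s+t]$ with $0<t\leq1/2$, let $I'=[s',s'+t']$ be the smallest arc with endpoints in $\eps\Z$ that contains $I$, and put $w:=w^p_{s',t'}$. Then $t'\leq t+2\eps$ and $\bar w=(2t'-1)\bar p$. On $I'$ the function $w$ is nonnegative and $1$-Lipschitz, vanishes at both ends, and has integral $t'^2\bar p$. Hence, by \eqref{Lambda},
$$
q(t)\Lambda_{s,t}(w)\geq t(1-2t')\,\bar p+\max\{0,\ t'^2\bar p-\eps^2\}.
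$$
If $t\leq\eps$, the right-hand side is at least $t(1-6\eps)\bar p\geq\bar p\cdot p(t)$. If $t\geq\eps$, it is at least $\bar p\,q(t)-\eps^2\geq\bar p\cdot p(t)$, because then $q(t)-p(t)\geq7\eps^2$. So \eqref{need} holds with $d=p$, and Lemma \ref{lem-constr} gives
$$
\gamma(\ell_\infty^{n})\leq\Big(\frac16-\frac{16}{N^2}\Big)^{-1}\quad\mbox{ for } n\geq N^2 .
$$
Together with $\gamma(\ell_\infty^n)\leq\gamma(\ell_\infty^2)=2\pi$, this proves the upper bound.
\end{proof}

\end{document}
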